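\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\parskip\smallskipamount

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trelabs}{t_{\mathrm{rel}}^{\mathrm{abs}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of logarithmic mixing on the small-world network\\
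in 3 or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baran, Hermon, \v{S}arkovi\'c, Sly and Sousi proved that for $d\ge3$ the simple
random walk on the critical small-world network over $\Z_n^d$ has, with high
probability, mixing time and absolute relaxation time of order $\log n$. We give
a short self-contained proof. It bounds every entry of a resolvent of the
Laplacian from below, by inserting a sparse set of uniform edges one at a time
while lowering the killing rate. No tree approximation or entropy estimate is
needed. For $d=2$ the same argument gives the upper bound
$O(\log n\,(\log\log n)^2)$.
\end{abstract}

\section{Introduction}

A few random shortcuts can bring all the vertices of a lattice close together.
Watts and Strogatz~\cite{WS} proposed this as a model for real networks, and
Kleinberg~\cite{Kleinberg} let the probability of a shortcut decay as a power of
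its length. We consider the undirected version studied by Dyer, Galanis,
Goldberg, Jerrum and Vigoda~\cite{DGGJV}, in the critical case where the power
equals the dimension, and we follow the conventions of~\cite{BHSSS}.

\begin{definition}\label{def:model}
Write $G$ for the torus $\Z_n^d$, $V$ for its vertex set, $N=n^d$ for its size and
$|u-v|$ for its graph distance. For $u\ne v$ put $p_{uv}=Z|u-v|^{-d}$, where $Z$ is
determined by $\sum_{v\ne u}p_{uv}=1$. The \emph{small-world network} $\Gt$ is the
multigraph consisting of $G$ and, independently for each unordered pair $uv$, an
\emph{added edge} $uv$ that is present with probability $p_{uv}$.
\end{definition}

In dimension two, the authors of~\cite{DGGJV} bounded the mixing time by
$O((\log n)^4)$ and predicted the order $(\log n)^2$. For $d\ge3$ the correct order
was found by Baran, Hermon, \v{S}arkovi\'c, Sly and Sousi~\cite{BHSSS}. Our aim is to
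give a simpler proof of their theorem, which involves the following quantities.

\begin{definition}
Consider the simple random walk $X$ on a finite connected multigraph, with
transition matrix $P$, invariant distribution $\pi$ and eigenvalues
$1=\beta_1>\beta_2\ge\dots\ge\beta_N$. Put $\beta^*=\max(\beta_2,-\beta_N)$. The
\emph{mixing time} and the \emph{absolute relaxation time} are
\[
\tmix(\theta)=\max_x\,\inf\{t\ge0:\ d_{\mathrm{TV}}(P^t(x,\cdot),\pi)\le\theta\},
\qquad \trelabs=\frac1{1-\beta^*}.
\]
\end{definition}

We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''.

\begin{maintheorem}\label{thm:main}
For each $d\ge3$ there are constants $c,C>0$ such that whp the simple random walk
on $\Gt$ satisfies
\[
c\log n\ \le\ \trelabs\ \le\ C\log n
\]
and, simultaneously for all $0<\theta\le1-N^{-1/3}$,
\[
c\log n\ \le\ \tmix(\theta)\ \le\ C\theta^{-2}\log n.
\]
\end{maintheorem}

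\begin{remark}
Every fixed $\theta\in(0,1)$ is covered, so this contains
\cite[Theorem~1]{BHSSS}. A lower bound that is simultaneous in $\theta$ needs some
restriction near $1$, because $\tmix(\theta)=0$ for $\theta\ge1-\min_v\pi(v)$.
\end{remark}

\begin{remark}\label{rem:lazy}
As in~\cite{BHSSS}, there is no cutoff, by the general inequality
$\tmix(\theta)\ge(\trelabs-1)\log\frac1{2\theta}$ for reversible chains
\cite[Section~12.2]{LP}. The proof also applies to the lazy walk: expected hitting
times are doubled, the spectral gap is halved, and there are no negative
eigenvalues.
\end{remark}

\begin{remark}
For $d=2$ the proof gives $\tmix(\theta)=O(\theta^{-2}\log n\,(\log\log n)^2)$ whp;
see Section~\ref{sec:two}. This is smaller than the order predicted
in~\cite{DGGJV}, whose model differs from Definition~\ref{def:model} in having no
added edges between torus neighbours.
\end{remark}

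\subsection{Relation to previous work}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one
in~\cite{BHSSS}. It builds on the entropic method of~\cite{BLPS,HSS} and was
adapted to twisted hypercubes in~\cite{BS}. It couples neighbourhoods in $\Gt$ to
random quasi-trees, and uses regeneration times to show that the speed and entropy
of a walk on a quasi-tree concentrate. A second quasi-tree construction shows that
any starting point leads quickly to a typical one. None of these steps appears
here, and we use no result of~\cite{BHSSS}.

We do keep part of the plan of~\cite{BHSSS}. That paper sets aside a sparse family
of uniform ``blue'' edges and uses them to join two spread-out distributions, one
started at each of two given vertices, in the manner of~\cite{BenHamouSalez}. It
passes through hitting times of large sets, and it excludes near-periodicity by
showing that $\Gt$ is far from bipartite. We do the same.

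Several of our tools also come from elsewhere. Restricting attention to connected
sets goes back to Fountoulakis and Reed~\cite{FR}. Lemmas~\ref{lem:volume}
and~\ref{lem:expansion} are close to estimates in~\cite{AL,KRS,DGGJV}, and we count
sets by the percolation argument used for lattice animals~\cite{Kesten}. The
level-set argument of Section~\ref{sec:occupation} is that of Benjamini and
Kozma~\cite{BK}. The exploration in Section~\ref{sec:explore} is the push algorithm
of Andersen, Chung and Lang~\cite{ACL}. Deducing mixing from hitting by a maximal
inequality is due to Basu, Hermon and Peres~\cite{BHP}. The main new step is the
drift computation in Lemma~\ref{lem:drift}. It offsets rank-one updates of a
resolvent by a shift of the spectral parameter, a device familiar in another
setting from~\cite{BSS}.

\subsection{Overview of the proof}

Let $L$ be the Laplacian of $\Gt$ and let $R=(L+\lambda)^{-1}$, with $\lambda$ of
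order $1/\log N$. We show that \emph{every} entry of the stochastic matrix
$\lambda R$ is at least of order $1/N$. The upper bounds in
Theorem~\ref{thm:main} follow from this by general arguments.

First, connected sets of size between $C\log N$ and $N^{0.9}$ expand. The level sets
of $R(x,\cdot)$ are connected, and it follows that from any vertex the walk spends
time $O(\log N)$, before it is killed, in any set of size $N^{0.85}$. This one
estimate deals with all atypical regions of the graph.

Second, we spread the point masses at $x$ and $y$ into measures $\nu_x,\nu_y$ with
atoms at most $N^{-0.8}$ and with $R(x,y)\ge\ip{\nu_x}{R\nu_y}$. This requires
looking at the blue edges of only $o(N)$ vertices.

Third, we insert the remaining blue edges one at a time and follow
$\ip{\nu_x}{R\nu_y}$. A new edge produces a gain, from paths that cross it, and a
loss, from paths that it diverts. As the edge is uniform, the average loss is no
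more than that caused by a small increase in the killing rate. We cancel it by
lowering the killing rate as we go. The total gain is of order $1/(\lambda N)$, and
the fluctuations are negligible because $\nu_x$ and $\nu_y$ have small atoms.

\subsection{Notation}\label{sec:notation}

Throughout, $n$ is large. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only
on $d$, and $a\asymp b$ if also $b\lesssim a$. The torus has $\lesssim r^{d-1}$
vertices at distance $r\ge1$ from a given one, and $\asymp r^{d-1}$ if $r<n/2$. Hence
$Z\asymp1/\log N$ and $p_{uv}\gtrsim1/(N\log N)$.

We write $\deg(v)$ for the degree in $\Gt$, and $\partial_\Gamma S$ for the set of
vertices outside $S$ with a neighbour in $S$ in the graph $\Gamma$. Edges are always
counted with multiplicity. The inner product $\ip{\cdot}{\cdot}$ is taken with
respect to counting measure. We use the Chernoff bounds
$\PP(Y\le m/2)\le e^{-m/8}$ and $\PP(Y\ge j)\le e^{2m-j}$ for a sum $Y$ of
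independent Bernoulli variables with $\EE Y=m$.

\subsubsection{Resolvents}

For a multigraph $\Gamma\supseteq G$ on $V$ and $\mu>0$ let
\[
L_\Gamma f(v)=\sum_{w\sim v}\bigl(f(v)-f(w)\bigr),\qquad
R_{\Gamma,\mu}=(L_\Gamma+\mu)^{-1}.
\]
Then $\mu R_{\Gamma,\mu}(x,\cdot)$ is the law, at an independent exponential time of
rate $\mu$, of the walk from $x$ that crosses each edge at rate $1$. In particular
$R_{\Gamma,\mu}$ is symmetric, with positive entries and row sums $1/\mu$. Since
$L_\Gamma\ge L_G$ as quadratic forms, diagonalising $L_G$ gives
\begin{equation}\label{eq:fourier}
R_{\Gamma,\mu}(v,v)\le R_{G,\mu}(v,v)
=\frac1N\sum_{j\in\Z_n^d}\frac1{\mu+4\sum_i\sin^2(\pi j_i/n)}
\lesssim\frac1{\mu N}+\frac1N\sum_{r=1}^{dn}\frac{r^{d-1}}{\mu+r^2/n^2}.
\end{equation}
For $d\ge3$ there is therefore a constant $K\ge1$ such that
\begin{equation}\label{eq:K}
R_{\Gamma,\mu}(v,v)\le K\qquad\text{for all }\Gamma\supseteq G,\ v\in V
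\text{ and }\mu\ge(\log N)^{-2}.
\end{equation}
This is our only use of $d\ge3$. With Section~\ref{sec:two} in mind, we never absorb
$K$ into other constants. We set
\[
\lambda=\frac1{C_0K\log N},\qquad L=L_{\Gt},\qquad R=R_{\Gt,\lambda},
\]
where $C_0$ is a large constant depending only on $d$, to be fixed in
Lemma~\ref{lem:occupation}.

\subsubsection{The blue edges}

Let $q=\lambda/N$, and take $C_0$ large enough that $q\le\frac12\min p_{uv}$. Form $H$
by adding to $G$ each pair $uv$ independently with probability
$p'_{uv}=1-(1-p_{uv})e^q$. Independently, give each pair an exponential \emph{clock}
$\xi_{uv}$ of rate $q$, and call the pair \emph{blue} if $\xi_{uv}\le1$. We realise
$\Gt$ by adding to $H$ every blue pair that is not already an added edge. This gives
the correct law, and $p_{uv}\le p'_{uv}+q$ shows that
\begin{equation}\label{eq:half}
p'_{uv}\ge p_{uv}/2.
\end{equation}

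\subsection{The structure of the proof}

Let $\tau_U=\inf\{t\ge0:X_t\in U\}$ and
\[
\thit=\max\{\EE_x\tau_U:\ x\in V,\ U\subseteq V,\ |U|\ge N/2\}.
\]
Given a partition of the vertices into two parts, call an edge \emph{internal} if its
ends lie in the same part. Call a connected graph on $N$ vertices
\emph{$\alpha$-good} if $\pi(v)\ge\alpha/N$ for every $v$ and, for every partition
into two parts, a proportion at least $\alpha$ of the edges is internal.
Theorem~\ref{thm:main} is a combination of four statements.

\begin{proposition}\label{prop:hit}
Whp the walk on $\Gt$ has $\thit\lesssim K^2\log N$.
\end{proposition}

\begin{lemma}\label{lem:good}
There is a constant $\alpha>0$ such that whp $\Gt$ is $\alpha$-good.
\end{lemma}

\begin{lemma}\label{lem:general}
On any $\alpha$-good graph, $\trelabs\le5\thit/\alpha$ and
$\tmix(\theta)\le2\lceil160\,\thit/(\alpha\theta)^2\rceil$ for all $\theta\in(0,1)$.
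\end{lemma}

\begin{lemma}\label{lem:lower}
Whp the walk on $\Gt$ has $\trelabs\gtrsim\log N$ and
$\tmix(1-N^{-1/3})\gtrsim\log N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $K$ is a constant, the first three statements give the upper bounds.
Lemma~\ref{lem:lower} gives the lower bounds, since $\tmix(\theta)$ is
non-increasing in $\theta$.
\end{proof}

Proposition~\ref{prop:hit} is in turn a quick consequence of the following bound,
which is the core of the paper.

\begin{proposition}\label{prop:minor}
Whp $\lambda R(x,y)\ge\dfrac1{200KN}$ for all $x,y\in V$.
\end{proposition}

\subsection{Organisation}

Section~\ref{sec:prelim} contains three union bounds, the last of which is
Lemma~\ref{lem:good}. Section~\ref{sec:occupation} bounds the time spent in small
sets, and Section~\ref{sec:blue} proves Proposition~\ref{prop:minor}.
Proposition~\ref{prop:hit} and Lemmas~\ref{lem:general} and~\ref{lem:lower} are
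proved in Section~\ref{sec:conclusion}.

\section{Some preliminary estimates}\label{sec:prelim}

The graph $H$ enters this section only through~\eqref{eq:half}, so the constants
obtained here do not depend on $C_0$.

\subsection{Bounds on connected sets}

\begin{lemma}\label{lem:volume}
Whp every set $S$ that is connected in $\Gt$ satisfies
$\sum_{v\in S}\deg(v)\lesssim|S|+\log N$. In particular, all degrees are
$\lesssim\log N$ and $\Gt$ has $\lesssim N$ edges.
\end{lemma}

\begin{proof}
There are at most $4^k$ rooted plane trees on $k$ vertices, and the expected degree
in $\Gt$ is $2d+1$. Embedding a tree one vertex at a time, we see that the expected
number of $k$-vertex subtrees of $\Gt$ is at most $N(8d+4)^k$. Given that a
particular tree is present, the number of other added edges touching it is a sum of
independent Bernoulli variables with mean at most $k$. It exceeds
\[
j_k=\bigl(3+\log(8d+4)\bigr)k+2\log N
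\]
with probability at most $e^{2k-j_k}$. Since
$\sum_kN(8d+4)^ke^{2k-j_k}\le1/N$, whp every connected set of size $k$ touches at
most $k+j_k$ added edges.
\end{proof}

\begin{lemma}\label{lem:expansion}
There are constants $\eps\in(0,1)$ and $C_1$ such that whp every set $S$ that is
connected in $\Gt$ and has $C_1\log N\le|S|\le N^{0.9}$ satisfies
$|\partial_HS|\ge\eps|S|$.
\end{lemma}

\begin{proof}
Fix a set $S$ of size $k\le N^{0.9}$, and for $w\notin S$ let
$s_w=\sum_{u\in S}p_{uw}\le1$. For each $u$, the vertices $w$ with
$|u-w|\ge n^{0.95}$ have total weight $\sum_wp_{uw}\gtrsim1$, and those among them
that lie in $S$ have total weight at most $kN^{-0.95}=o(1)$. Hence
$\sum_{w\notin S}s_w\gtrsim k$. By~\eqref{eq:half}, each $w\notin S$ is joined to $S$
by an added edge of $H$ with probability at least $1-e^{-s_w/2}\ge s_w/4$,
independently over $w$. So there is a constant $c_1>0$ with
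\begin{equation}\label{eq:oneset}
\PP(|\partial_HS|\le c_1k)\le e^{-2c_1k}.
\end{equation}
This event involves only pairs with exactly one end in $S$, so it is independent of
the event $\mathcal C_S$ that $S$ is connected in $\Gt$.

Let $\eps<c_1$ be small. As $G\subseteq H$, we need only consider the family
$\mathcal S_k$ of sets of size $k$ with $|\partial_GS|\le\eps k$. At most
$b=2d\eps k$ torus edges leave a set $S\in\mathcal S_k$, so $S$ has at most $b$
components in the torus. On $\mathcal C_S$ it therefore has a spanning tree with at
most $b$ added edges.

Now run percolation on $\Gt$, keeping each torus edge with probability $1-\eps$ and
each added edge with probability $\eps$. The set $S$ is a cluster if $\mathcal C_S$
holds, such a tree is kept, and no edge leaving $S$ is kept. Using
$1-\eps p\ge(1-\eps)^p$ for $p\in[0,1]$, we get
\[
\PP(S\text{ is a cluster})\ \ge\
\PP(\mathcal C_S)\cdot(1-\eps)^k\eps^b\cdot\eps^b
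\prod_{u\in S,\,w\notin S}(1-\eps p_{uw})
\ \ge\ \PP(\mathcal C_S)\bigl((1-\eps)^2\eps^{4d\eps}\bigr)^k.
\]
There are at most $N$ clusters, so for small enough $\eps$ we have
$\sum_{S\in\mathcal S_k}\PP(\mathcal C_S)\le Ne^{c_1k}$. By~\eqref{eq:oneset}, the
conclusion of the lemma fails with probability at most
$\sum_{k\ge C_1\log N}Ne^{-c_1k}$, which is $o(1)$ for $C_1=2/c_1$.
\end{proof}

From now on, $\Omega$ denotes the event that the conclusions of
Lemmas~\ref{lem:volume} and~\ref{lem:expansion} both hold.

\subsection{The graph is far from bipartite}

The following union bound is a variant of the one in~\cite[Section~6.3]{BHSSS}.

\begin{proof}[Proof of Lemma~\ref{lem:good}]
On $\Omega$ there are $\lesssim N$ edges, so $\pi(v)\gtrsim1/N$ for all $v$, and it
suffices to show that whp every partition has $\gtrsim N$ internal edges. Fix a
spanning tree of the torus and a small $\eta\in(0,\frac14)$. We need only consider
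partitions with at most $\eta N$ internal tree edges. The internal tree edges
determine the partition up to exchanging the parts, so there are at most
$2(e/\eta)^{\eta N}$ such partitions.

Fix one, and let $m(w)$ be the sum of $p_{uw}$ over the vertices $u\ne w$ in the same
part as $w$. If a tree edge $ww'$ is not internal, then every other vertex $u$ shares
a part with $w$ or with $w'$, and $p_{uw'}\ge2^{-d}p_{uw}$. Thus
$m(w)+m(w')\ge2^{-d}(1-p_{ww'})\gtrsim1$. There are at least $N/2$ such edges and
each vertex lies in at most $2d$ of them. So the expected number of internal added
edges is $\frac12\sum_wm(w)\gtrsim N$. By the Chernoff bound there is $c_2>0$, not
depending on $\eta$, such that this number is at least $c_2N$ except with probability
$e^{-c_2N}$. Choose $\eta$ with $\eta\log(e/\eta)<c_2$ and take a union bound.
\end{proof}

\section{Time spent in small sets}\label{sec:occupation}

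\begin{lemma}\label{lem:occupation}
If $C_0$ is large enough, then the following holds on $\Omega$. For every graph
$\Gamma$ with $H\subseteq\Gamma\subseteq\Gt$, every $\mu\in[\lambda,2\lambda]$ and
every $x\in V$, the function $g=R_{\Gamma,\mu}(x,\cdot)$ satisfies
\begin{align}
\sum_{v\in W}g(v)&\le\frac1{2\mu}\qquad\text{whenever }|W|\le N^{0.85},
\label{eq:small}\\
\sum_{v\in V}g(v)\deg(v)&\lesssim\frac1\lambda.\label{eq:steps}
\end{align}
\end{lemma}

\begin{proof}
List the vertices as $v_1,\dots,v_N$ so that $g_k=g(v_k)$ is non-increasing, and let
$S_k=\{v_1,\dots,v_k\}$. For $v\ne x$ we have $L_\Gamma g(v)=-\mu g(v)<0$, so $g$ is
strictly larger at some neighbour of $v$. Hence $v_1=x$, and every $S_k$ is connected
in $\Gamma$ and therefore in $\Gt$. We have $g_k\le K$ by~\eqref{eq:K}, and
$g_k\le1/(\mu k)$ because $\sum_vg(v)=1/\mu$.

Summing the identity $(L_\Gamma+\mu)g=\delta_x$ over $S_k$ gives
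\[
\sum_{u\in S_k,\ w\notin S_k,\ u\sim w}\bigl(g(u)-g(w)\bigr)\le1,
\]
where the sum is over edges of $\Gamma$ and every term is nonnegative. Let
$C_1\log N\le k\le N^{0.9}$ and $k'=k+\lceil\eps k/2\rceil$. The set $\partial_HS_k$
has at least $\eps k$ vertices, so at least $\eps k/2$ of them have index $k'$ or
more. Each of these contributes at least $g_k-g_{k'}$ to the sum, whence
$g_k-g_{k'}\le2/(\eps k)$. We iterate this until the index exceeds $N^{0.9}$ and sum a
geometric series, obtaining
\[
g_k\le\frac6{\eps^2k}+\frac1{\mu N^{0.9}}\qquad\text{for }C_1\log N\le k\le N^{0.9}.
\]
Using $g_k\le K$ for smaller $k$, we find a constant $C_2$, not depending on $C_0$,
with
\[
\sum_{v\in W}g(v)\le\sum_{k\le N^{0.85}}g_k\le C_2K\log N+\frac{N^{-0.05}}{\mu}
\le\Bigl(\frac{2C_2}{C_0}+N^{-0.05}\Bigr)\frac1\mu.
\]
Taking $C_0\ge8C_2$ proves~\eqref{eq:small}. For~\eqref{eq:steps}, put $g_{N+1}=0$, sum
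by parts and apply Lemma~\ref{lem:volume}:
\[
\sum_vg(v)\deg(v)=\sum_k(g_k-g_{k+1})\sum_{v\in S_k}\deg(v)
\lesssim\sum_k(g_k-g_{k+1})(k+\log N)=\frac1\mu+g_1\log N\lesssim\frac1\lambda.
\qedhere
\]
\end{proof}

\section{Adding the blue edges}\label{sec:blue}

In this section we prove Proposition~\ref{prop:minor}. Fix $x,y\in V$ and let
$\kappa=N^{-0.8}$.

\subsection{Exploration}\label{sec:explore}

Reveal $H$, and start from the functions $a=0$ and $\nu=\delta_x$ on $V$. As long as
some vertex $v$ has $\nu(v)>\kappa$, take the first such vertex in a fixed order and
\emph{push} at $v$, as follows. Reveal the clocks of all pairs containing $v$, which
determines the edges of $\Gt$ at $v$. With $m=\nu(v)/(\deg(v)+\lambda)$, increase
$a(v)$ by $m$, set $\nu(v)$ to $0$, and for each edge $vw$ of $\Gt$ increase $\nu(w)$
by $m$.

We check below that this process stops. Let $\nu_x$ be the final value of $\nu$, and
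obtain $\nu_y$ by running the same process from $y$. Let $A$ be the set of vertices
pushed in either run, and let $\F$ be the $\sigma$-algebra generated by everything
revealed. Each decision to reveal a clock depends only on what was revealed earlier.
So, given $\F$, the clocks of the pairs disjoint from $A$ are still independent
exponentials of rate $q$.

\begin{lemma}\label{lem:push}
The process stops, the functions $\nu_x,\nu_y$ take values in $[0,\kappa]$, and
$R(x,y)\ge\ip{\nu_x}{R\nu_y}$. On $\Omega$, moreover, $|A|\le\frac12N^{0.85}$ and each
of $\nu_x,\nu_y$ has total mass at least $\frac12$.
\end{lemma}

\begin{proof}
A push subtracts $m(L+\lambda)\delta_v$ from $\nu$. So at all times $a,\nu\ge0$ and
$\nu=\delta_x-(L+\lambda)a$, which gives
\begin{equation}\label{eq:invariant}
R\delta_x=a+R\nu,\qquad \sum_v\nu(v)=1-\lambda\sum_va(v).
\end{equation}
Thus $\sum_va(v)\le1/\lambda$, while a push at $v$ increases this sum by at least
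$\kappa/(\deg(v)+\lambda)$. Hence the process stops, and on $\Omega$ it does so after
at most $N^{0.8+o(1)}$ pushes. By~\eqref{eq:invariant} we have $a\le R(x,\cdot)$, and
$a$ is supported on the pushed vertices. On $\Omega$ we therefore get
$\lambda\sum_va(v)\le\frac12$ from~\eqref{eq:small}, so $\nu_x$ has mass at least
$\frac12$. The same applies to $y$. Finally, \eqref{eq:invariant} and the symmetry of
$R$ give
\[
R(x,y)\ge\ip{R\nu_x}{\delta_y}=\ip{\nu_x}{R\delta_y}\ge\ip{\nu_x}{R\nu_y}.\qedhere
\]
\end{proof}

\subsection{The drift of the resolvent}

For $s\in[0,1]$, let $\Gamma_s$ consist of $H$, the blue pairs that meet $A$, and the
pairs disjoint from $A$ with $\xi_{uv}\le s$; as before, no pair is added twice. Then
$H\subseteq\Gamma_s\subseteq\Gamma_1=\Gt$. Call a pair \emph{free} in a graph $\Gamma$
if it is disjoint from $A$ and is not an added edge of $\Gamma$. Given $\F$, the
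process $(\Gamma_s)$ is a Markov chain in which each free pair is added at rate $q$.

While the edges arrive, we lower the killing rate from $2\lambda$ to $\lambda$. Let
\[
\mu_s=(2-s)\lambda,\qquad F(s,\Gamma)=\ip{\nu_x}{R_{\Gamma,\mu_s}\nu_y},
\]
so that $F\ge0$ and $F(1,\Gamma_1)\le R(x,y)$. The jumps and the drift of
$F(s,\Gamma_s)$ are given by
\[
\Delta_{uv}(s,\Gamma)=F(s,\Gamma+uv)-F(s,\Gamma),\qquad
D(s,\Gamma)=\partial_sF(s,\Gamma)+q\sum_{uv\text{ free}}\Delta_{uv}(s,\Gamma).
\]

\begin{lemma}\label{lem:drift}
We always have $|\Delta_{uv}|\le J:=(\kappa/\lambda)^2$. On $\Omega$, for all
$s\in[0,1]$,
\[
D(s,\Gamma_s)\ge\frac1{192K\lambda N}.
\]
\end{lemma}

\begin{proof}
Write $Q=R_{\Gamma,\mu_s}$, $g_x=Q\nu_x$ and $g_y=Q\nu_y$. Both functions take values
in $[0,\kappa/\lambda]$, because the row sums of $Q$ are at most $1/\lambda$. Since
$\partial_sQ=\lambda Q^2$, we have
\begin{equation}\label{eq:ds}
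\partial_sF=\lambda\ip{g_x}{g_y}.
\end{equation}
Adding the edge $uv$ adds $\chi\chi^{\top}$ to the Laplacian, where
$\chi=\delta_u-\delta_v$. By the Sherman--Morrison formula it replaces $Q$ by
$Q-Q\chi\chi^{\top}Q/(1+r)$, where $r=\ip{\chi}{Q\chi}$. Here
$0\le r\le Q(u,u)+Q(v,v)\le2K$ by~\eqref{eq:K}. Therefore
\[
\Delta_{uv}=-\frac{\bigl(g_x(u)-g_x(v)\bigr)\bigl(g_y(u)-g_y(v)\bigr)}{1+r}.
\]
This gives $|\Delta_{uv}|\le J$. Expanding the product also gives
\[
\Delta_{uv}\ \ge\ \frac{g_x(u)g_y(v)+g_x(v)g_y(u)}{3K}-g_x(u)g_y(u)-g_x(v)g_y(v).
\]
Each vertex lies in fewer than $N$ pairs, so the negative terms reduce $D$ by at most
$qN\ip{g_x}{g_y}$. As $qN=\lambda$, this loss is cancelled by~\eqref{eq:ds}, leaving
\begin{equation}\label{eq:gain}
D(s,\Gamma)\ \ge\ \frac q{3K}\sum_{u\notin A}g_x(u)\sum_{v:\ uv\text{ free}}g_y(v).
\end{equation}

Now work on $\Omega$ with $\Gamma=\Gamma_s$. If $|W|\le N^{0.85}$, then
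\eqref{eq:small} and Lemma~\ref{lem:push} give
\[
\sum_{u\notin W}g_x(u)=\sum_z\nu_x(z)\sum_{u\notin W}Q(z,u)
\ge\frac12\cdot\frac1{2\mu_s}\ge\frac1{8\lambda},
\]
and the same holds for $g_y$. Apply this to the inner sum in~\eqref{eq:gain}, with $W$
consisting of $A$, $u$ and the neighbours of $u$ in $\Gt$. Then apply it to the outer
sum with $W=A$. We obtain
$D(s,\Gamma_s)\ge q/(192K\lambda^2)=1/(192K\lambda N)$.
\end{proof}

\subsection{Concluding the proof of Proposition~\ref{prop:minor}}

We use the usual exponential martingale \cite[Chapter~4, Lemma~3.2]{EK}. If $(Y_s)$ is
a continuous-time Markov chain on a finite set with generator $\mathcal L$, and
$\psi(s,\cdot)>0$ is continuously differentiable in $s$, then
\[
\psi(s,Y_s)\exp\Bigl(-\int_0^s\frac{(\partial_t+\mathcal L)\psi}{\psi}(t,Y_t)\,dt\Bigr)
\]
is a martingale.

\begin{proof}[Proof of Proposition~\ref{prop:minor}]
Condition on $\F$, and take $Y_s=\Gamma_s$ and $\psi=e^{-\sigma F}$ with
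$\sigma=1/(J\sqrt N)$. Since $|\sigma\Delta_{uv}|\le N^{-1/2}$ and
$e^{-z}-1\le-z+z^2$ for $|z|\le1$,
\[
\frac{(\partial_s+\mathcal L)\psi}{\psi}
=-\sigma\,\partial_sF+q\sum_{uv\text{ free}}\bigl(e^{-\sigma\Delta_{uv}}-1\bigr)
\le-\sigma D+qN^2\cdot\frac1N\le-\sigma D+1.
\]
Hence $M=F(1,\Gamma_1)-F(0,\Gamma_0)-\int_0^1D(s,\Gamma_s)\,ds$ satisfies
$\EE[e^{-\sigma M}\mid\F]\le e$, and Markov's inequality gives
\[
\PP(M<-1/N)\le e^{1-\sigma/N}=\exp\bigl(1-\lambda^2N^{0.1}\bigr)=o(N^{-2}).
\]
On $\Omega\cap\{M\ge-1/N\}$, Lemmas~\ref{lem:push} and~\ref{lem:drift} show that
\[
R(x,y)\ge F(1,\Gamma_1)\ge\frac1{192K\lambda N}-\frac1N\ge\frac1{200K\lambda N},
\]
where the last step uses $K\lambda\to0$. The event $\Omega$ holds whp and does not
depend on $x$ and $y$, so a union bound over $x,y$ completes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:conclusion}

\subsection{Bounding the hitting time}

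\begin{proof}[Proof of Proposition~\ref{prop:hit}]
Assume $\Omega$ and the conclusion of Proposition~\ref{prop:minor}. Let $|U|\ge N/2$
and $h(x)=\EE_x\tau_U$. Outside $U$ we have $h=1+Ph$, that is, $Lh=\deg$. On $U$ we
have $h=0$, so $Lh\le0$. Thus $Lh\le\deg$ everywhere, and
\[
h=R(L+\lambda)h\le R\deg+\lambda Rh.
\]
By~\eqref{eq:steps}, $R\deg\lesssim1/\lambda$. Every row of the stochastic matrix
$\lambda R$ gives mass at least $1/(400K)$ to $U$, where $h$ vanishes, so
$\lambda Rh\le(1-\frac1{400K})\max h$. Rearranging gives
$\max h\lesssim K/\lambda\asymp K^2\log N$.
\end{proof}

\subsection{Bounding $\trelabs$ and $\tmix$ from above}

The next proof is deterministic. Its second step uses the absolute value of the bottom
eigenfunction, as does the result quoted in~\cite[Appendix~D]{BHSSS}. Its third step
follows~\cite{BHP}, with an elementary maximal inequality. We write $\|\cdot\|$ for
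the norm of $L^2(\pi)$.

\begin{proof}[Proof of Lemma~\ref{lem:general}]
\emph{The spectral gap.} Let $\gamma=1-\beta_2$ and let $f$ be an eigenfunction for
$\beta_2$. Changing its sign if necessary, we may assume that $U=\{f\le0\}$ has at
least $N/2$ elements. Let $x$ maximise $f$; then $f(x)>0$ since $\pi(f)=0$. Stopping
the martingale $f(X_t)+\gamma\sum_{s<t}f(X_s)$ at $\tau_U$ gives
$f(x)\le\gamma f(x)\EE_x\tau_U$. Hence $\gamma\ge1/\thit$.

\emph{The bottom eigenvalue.} Let $\eta=1+\beta_N$, let $f$ be an eigenfunction for
$\beta_N$ with $\|f\|=1$, and put $\phi=|f|$ and $m=\pi(\phi)$. For the stationary
walk, $\EE(f(X_0)+f(X_1))^2=2\eta$. By the variational formula for $\gamma$,
\[
\gamma\Var_\pi\phi\le\tfrac12\,\EE\bigl(\phi(X_0)-\phi(X_1)\bigr)^2\le\eta.
\]
The first step of this walk crosses a uniform edge. With probability at least $\alpha$
that edge is internal for the partition $\{f\ge0\},\{f<0\}$, and in that case
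\[
2m\le|f(X_0)+f(X_1)|+|\phi(X_0)-m|+|\phi(X_1)-m|.
\]
Taking $L^2$ norms and using $\gamma\le2$, we get
$2m\sqrt\alpha\le\sqrt{2\eta}+2\sqrt{\eta/\gamma}\le4\sqrt{\eta/\gamma}$. So
$1=m^2+\Var_\pi\phi\le5\eta/(\alpha\gamma)$. Together with the first step this gives
$1-\beta^*=\min(\gamma,\eta)\ge\alpha/(5\thit)$.

\emph{The mixing time.} Let $t=\lceil160\,\thit/(\alpha\theta)^2\rceil$. For
$B\subseteq V$ put $f=\mathbf 1_B-\pi(B)$, $f_s=P^sf$ and $f^*=\sup_{s\ge t}|f_s|$.
Since $f_s\to0$, telescoping gives $(f^*)^2\le\sum_{s\ge t}|f_s^2-f_{s+2}^2|$. By the
spectral theorem,
\[
\|f_s+f_{s+2}\|\le2(\beta^*)^s,\qquad
\|f_s-f_{s+2}\|\le\max_{0\le z\le1}(1-z^2)z^s\le\frac2s.
\]
The Cauchy--Schwarz inequality now yields
\[
\|f^*\|^2\le\sum_{s\ge t}\frac4s(\beta^*)^s\le\frac{4\trelabs}t
\le\frac{\alpha\theta^2}8.
\]
So $U=\{f^*\le\theta/2\}$ has $\pi(U^c)\le\alpha/2$. As $\pi(v)\ge\alpha/N$ for all
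$v$, this implies $|U|\ge N/2$. By the strong Markov property at $\tau_U$, for every
$x$,
\[
|P^{2t}(x,B)-\pi(B)|\le\frac\theta2+\PP_x(\tau_U>t)\le\frac\theta2+\frac{\thit}t
\le\theta.
\]
Since $B$ was arbitrary, $\tmix(\theta)\le2t$.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $f(v)=\cos(2\pi v_1/n)$, where $v_1$ is the first coordinate of $v$. Then
$|f(u)-f(v)|\lesssim|u-v|/n$. Consider $\mathcal E=\sum_{uv}(f(u)-f(v))^2$, the sum
being over the edges of $\Gt$. The torus edges contribute $\lesssim N/n^2$. The added
edges contribute a sum of independent bounded terms, whose mean and variance are
\[
\lesssim\ N\sum_{r=1}^{dn}r^{d-1}\cdot\frac Z{r^d}\cdot\frac{r^2}{n^2}
\ \lesssim\ \frac N{\log N}.
\]
By Chebyshev's inequality, whp $\mathcal E\lesssim N/\log N$. On the other hand,
$\sum_v\deg(v)(f(v)-\pi(f))^2\ge\sum_vf(v)^2=N/2$, because $\sum_vf(v)=0$. The
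variational formula gives $1-\beta_2\le2\mathcal E/N$, so whp
$\trelabs\gtrsim\log N$.

Next let $t=\lfloor\log N/(3\log(2d+1))\rfloor$, and let $B$ be the ball of radius $t$
around the origin in $\Gt$. Counting self-avoiding paths gives
$\EE|B|\le\sum_{j\le t}(2d+1)^j\le2N^{1/3}$, so whp $|B|\le N^{1/2}$. By
Lemma~\ref{lem:volume}, whp $\pi(B)\lesssim N^{-1/2}$. The walk from the origin stays
in $B$ up to time $t$, so until then its total variation distance from $\pi$ is at
least $1-\pi(B)>1-N^{-1/3}$.
\end{proof}

\subsection{The case $d=2$}\label{sec:two}

For $d=2$ and $(\log N)^{-2}\le\mu\le1$, the right-hand side of~\eqref{eq:fourier} is
$\lesssim1+\log(1/\mu)$. So~\eqref{eq:K} holds with $K\asymp\log\log N$. With this $K$
we still have $(\log N)^{-2}\le\lambda\le1$ and $K\lambda\to0$, and all the proofs
above apply unchanged. Proposition~\ref{prop:hit} and
Lemmas~\ref{lem:good}--\ref{lem:lower} then show that, for each fixed
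$\theta\in(0,1)$, whp both $\trelabs$ and $\tmix(\theta)$ lie between constant
multiples of $\log n$ and $\log n\,(\log\log n)^2$. As in Remark~\ref{rem:lazy}, the
same holds for the lazy walk. We do not determine the exact order in this case.

\begin{thebibliography}{99}

\bibitem{AL} L.~Addario-Berry and T.~Lei.
The mixing time of the Newman--Watts small world. arXiv:1201.3795.

\bibitem{ACL} R.~Andersen, F.~Chung and K.~Lang.
Using PageRank to locally partition a graph.
\emph{Internet Math.} 4 (2007), 35--64.

\bibitem{BHSSS} Zs.~Baran, J.~Hermon, A.~\v{S}arkovi\'c, A.~Sly and P.~Sousi.
Random walk on the small-world network model in 3 or more dimensions.
arXiv:2609.12056.

\bibitem{BS} Zs.~Baran and A.~\v{S}arkovi\'c.
Mixing time of the lazy and simple random walk on a randomly twisted hypercube.
arXiv:2610.21976.

\bibitem{BHP} R.~Basu, J.~Hermon and Y.~Peres.
Characterization of cutoff for reversible Markov chains.
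\emph{Ann. Probab.} 45 (2017), 1448--1487.

\bibitem{BSS} J.~Batson, D.~A.~Spielman and N.~Srivastava.
Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41 (2012), 1704--1721.

\bibitem{BenHamouSalez} A.~Ben-Hamou and J.~Salez.
Cutoff for nonbacktracking random walks on sparse random graphs.
\emph{Ann. Probab.} 45 (2017), 1752--1770.

\bibitem{BK} I.~Benjamini and G.~Kozma.
A resistance bound via an isoperimetric inequality.
\emph{Combinatorica} 25 (2005), 645--650.

\bibitem{BLPS} N.~Berestycki, E.~Lubetzky, Y.~Peres and A.~Sly.
Random walks on the random graph. \emph{Ann. Probab.} 46 (2018), 456--490.

\bibitem{DGGJV} M.~E.~Dyer, A.~Galanis, L.~A.~Goldberg, M.~Jerrum and E.~Vigoda.
Random walks on small world networks.
\emph{ACM Trans. Algorithms} 16 (2020). arXiv:1707.02467.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz.
\emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

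\bibitem{FR} N.~Fountoulakis and B.~Reed.
Faster mixing and small bottlenecks.
\emph{Probab. Theory Related Fields} 137 (2007), 475--486.

\bibitem{HSS} J.~Hermon, A.~Sly and P.~Sousi.
Universality of cutoff for graphs with an added random matching.
\emph{Ann. Probab.} 50 (2022), 203--240.

\bibitem{Kesten} H.~Kesten.
\emph{Percolation Theory for Mathematicians}. Birkh\"auser, 1982.

\bibitem{Kleinberg} J.~Kleinberg.
The small-world phenomenon: an algorithmic perspective.
In \emph{Proc. 32nd ACM Symposium on Theory of Computing} (2000), 163--170.

\bibitem{KRS} M.~Krivelevich, D.~Reichman and W.~Samotij.
Smoothed analysis on connected graphs.
\emph{SIAM J. Discrete Math.} 29 (2015), 1654--1669.

\bibitem{LP} D.~A.~Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}, second edition.
American Mathematical Society, 2017.

\bibitem{WS} D.~J.~Watts and S.~H.~Strogatz.
Collective dynamics of `small-world' networks.
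\emph{Nature} 393 (1998), 440--442.

\end{thebibliography}

\end{document}
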